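\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conditionA}{A\kern-1mm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Averaging for the Burgers equation with white noise]{Optimal averaging orders for the multi-scale Burgers equation with space-time white noise}
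\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a fully coupled slow-fast stochastic Burgers system on an interval, in which both components may be driven by space-time white noise. For Lipschitz coefficients, a dissipative fast equation and arbitrary $L^2$ initial values, we prove that the averaging principle holds with strong order $1/2$, uniformly in space and time and in every moment. Under a Lipschitz-type condition on the first derivatives of the coefficients, we prove weak order $1$ for slow initial values of any positive Sobolev regularity, and for all $L^2$ initial values in the Nemytskii case. Both orders are sharp, and weak order $1$ fails for general Lipschitz coefficients. The main tool is a dimension-free Gaussian estimate for time dilations of the slow noise.
\end{abstract}

\maketitle

\section{Introduction}

A system with two widely separated time scales can often be replaced by a closed equation for its slow component, in which the fast component has been integrated out against its equilibrium. For stochastic differential equations this averaging principle goes back to Khasminskii \cite{K}, and for stochastic partial differential equations (SPDEs for short) to Cerrai and Freidlin \cite{CF}. If $\e$ is the ratio of the time scales, the best errors one can expect are $\e^{1/2}$ in the strong sense and $\e$ in the weak sense.

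For semilinear SPDEs with spatially regular slow noise, optimal orders have been obtained through the Poisson equation by Br\'ehier \cite{B}, R\"ockner, Xie and Yang \cite{RXY}, and Ge, Sun and Xie \cite{GSX}. Less is known for rough noise. When both noises are white in space and the fast equation does not depend on the slow variable, the orders in \cite{B} do not exceed $1/4$ and $1/2$, and their optimality is left open there. De Feo \cite{dF} later reached strong order $1/2$ for a class of evolution equations with non-trace-class noise, with an application to a reaction-diffusion system.

This paper concerns the multi-scale Burgers system on $[0,1]$ with Dirichlet boundary conditions:
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\e_t&=\big[\Delta X^\e_t+\tfrac12\partial_\xi(X^\e_t)^2+F(X^\e_t,Y^\e_t)\big]dt+\sqrt{Q_1}\,dW^1_t,&X^\e_0&=x,\\
dY^\e_t&=\tfrac1\e\big[\Delta Y^\e_t+G(X^\e_t,Y^\e_t)\big]dt+\tfrac1{\sqrt\e}\sqrt{Q_2}\,dW^2_t,&Y^\e_0&=y.
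\end{aligned}\right.
\end{equation}
Here $\e\in(0,1]$, and $W^1,W^2$ are independent cylindrical Wiener processes. Dong, Sun, Xiao and Zhai \cite{DSXZ} proved the averaging principle for this system. Gao and Sun \cite{GS}, the closest earlier work, obtained the orders $1/2$ and $1$. Besides the Lipschitz and dissipativity conditions, they assume the following:
\begin{itemize}
\item $\mathrm{Tr}(-\Delta Q_1)<\infty$;
\item $F$ and $G$ have three derivatives, and $F$ maps between certain Sobolev spaces;
\item $F$ is bounded in the fast variable and $G$ is bounded in the slow one;
\item the Lipschitz constant of $F$ in the slow variable is less than $\pi^2/2$;
\item $x$ has positive Sobolev regularity.
\end{itemize}
This leads to the question:

\medskip
\centerline{\textbf{Do the optimal orders hold for white noise, without these restrictions?}}
\medskip

We show that strong order $1/2$ needs none of the five conditions, and that it holds in the supremum norm. We also prove weak order $1$ for white noise. For the latter some smoothness of the coefficients is necessary, and one derivative with a Lipschitz-type bound is enough.

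There are two difficulties. First, with white noise the slow component has only time regularity $1/4$ in $L^2$, so freezing it on an interval of length $\e$ appears to cost $\e^{1/4}$. However, the covariance of the stochastic convolution is Lipschitz in time in \emph{operator norm}. We deduce that scalar Lipschitz functionals of the noise change by $O(h^{1/2})$ under a time dilation of size $h$, and that the covariance of this change with another such functional is $O(h)$ (Proposition \ref{gauss}). The smoothing of the fast equation lets us sum these bounds over Fourier modes. The proof uses the classical Gaussian interpolation formula \cite[Section 1.3]{T}. The first of the two bounds is analogous to what the Lyons--Zheng decomposition gives for reversible diffusions.

Second, we need a stability estimate for the Burgers equation with a constant that has all moments. For white noise, De Vecchi, Jan\'ak and Priola \cite{DJP} proved exponential integrability of the squared $L^2$ norm by the Bou\'e--Dupuis formula, and Cui and Sun \cite{CS} proved a polynomial stability estimate on the torus without a reaction term. We use a related device: a decomposition of the noise by Borell's inequality, as in the generalized Fernique theorem of \cite{FO}. We combine it with the energy estimate with exponent $4/3$ that also appears in \cite{GS}.

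Section 2 states the results. Section 3 contains the a priori estimates. The strong and weak orders are proved in Sections 4 and 5. The Appendix contains the proofs of the Gaussian estimate and of sharpness.

Constants $C,c>0$ may change from line to line. They may depend on $T,x,y$, the coefficients, the test function and fixed exponents, but never on $\e$, time variables or summation indices. The letter $\Lambda$ denotes a nonnegative random variable, which may change from line to line and depend on these parameters, but for which each moment is bounded by a constant. Products, conditional expectations and deterministic weighted averages of such variables are of the same kind.

\section{Main results}

\subsection{Notations}
Let $H=L^2(0,1)$, with norm $|\cdot|$ and inner product $\la\cdot,\cdot\ra$. Let $A$ be the Dirichlet Laplacian, so that $Ae_j=-\lambda_je_j$ with $e_j=\sqrt2\sin(j\pi\xi)$ and $\lambda_j=\pi^2j^2$. For $\gamma\in\RR$, the space $H^\gamma$ has norm $\|u\|_\gamma=|(-A)^{\gamma/2}u|$. The same symbols denote product norms. We write $\partial=\partial_\xi$ and $B(u)=\frac12\partial(u^2)$.

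Fix $T>0$. A \emph{path} is a bounded Borel map $z:[0,T]\to H$. Put
\[
[z]_t=\sup_{s\le t}|z_s|,\qquad \|z\|_{2,\gamma}^2=\int_0^T\|z_t\|_\gamma^2dt,\qquad (Sf)_t=\int_0^te^{(t-s)A}f_s\,ds.
\]
We also put $k_\gamma(t)=(1+t^{-\gamma/2})e^{-ct}$, where $c$ may decrease from line to line. The following estimates are standard, for $\delta\ge0$ and $2\le q\le\infty$:
\begin{gather}
\|e^{tA}u\|_{\gamma+\delta}\le C(1+t^{-\delta/2})e^{-\lambda_1t}\|u\|_\gamma,\qquad \|(e^{tA}-I)u\|_\gamma\le t\|u\|_{\gamma+2},\label{h1}\\
|e^{tA}u|_{L^q}\le Ct^{-\frac14+\frac1{2q}}|u|,\qquad\|\partial u\|_{-1}\le|u|,\qquad|e^{tA}\partial u|\le Ct^{-\frac34}|u|_{L^1},\label{h2}\\
[Sf]_T+\|Sf\|_{2,1}+\big\|\tfrac d{dt}Sf\big\|_{2,-1}\le C\|f\|_{2,-1}.\label{h3}
\end{gather}
For $\gamma>0$, expansion in the basis gives $\int_0^\infty t^{\gamma-1}\|e^{tA}u\|_\gamma^2dt=C_\gamma|u|^2$. Hence, by the Cauchy--Schwarz inequality,
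\begin{equation}\label{h4}
\int_0^\infty\|e^{tA}u\|_\gamma\|e^{tA}v\|_{2-\gamma}\,dt\le C|u||v|,\qquad0<\gamma<2.
\end{equation}

\subsection{Assumptions}
The first two conditions are in force throughout.

\begin{conditionA}
The maps $F,G:H\times H\to H$ are Lipschitz, and $|G(u,v)-G(u,v')|\le L_G|v-v'|$ with $L_G<\lambda_1$.
\end{conditionA}

\begin{conditionA}
The operators $Q_1,Q_2$ are bounded, self-adjoint and nonnegative on $H$. Moreover $Q_1$ is bounded on $H^\sigma$ for some $\sigma\in(0,1]$.
\end{conditionA}

The third condition is used only for weak convergence.

\begin{conditionA}
The maps $F,G$ are G\^ateaux differentiable, and there is $\tau\in(1/2,1)$ such that, for $K\in\{F,G\}$,
\[
|DK(w)h-DK(w')h|\le C|w-w'|\,\|h\|_\tau,\qquad w,w'\in H\times H,\quad h\in H^\tau\times H^\tau.
\]
\end{conditionA}

\begin{remark}
Condition A2 holds for every bounded nonnegative $Q_1$ that is diagonal in $(e_j)$. In particular $Q_1=Q_2=I$ is allowed, and so is degenerate noise. By a \emph{$C^{1,1}$ Nemytskii operator} we mean a map $K(u,v)(\xi)=\mathfrak g(u(\xi),v(\xi))$, where $\nabla\mathfrak g$ is bounded and Lipschitz. Such maps satisfy A3 because $H^\tau\subset L^\infty$. The constant $\lambda_1$ in A1 cannot be increased: for $G(u,v)=\lambda_1v$ and $Q_2=I$, the frozen equation below has no invariant probability measure.
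\end{remark}

\subsection{Main results}
For $u\in H$, let $\mu^u$ be the invariant measure of the frozen equation $dY=[AY+G(u,Y)]dt+\sqrt{Q_2}\,dW^2$, and put $\bar F(u)=\int F(u,v)\mu^u(dv)$. The averaged equation is
\begin{equation}\label{avg}
d\bar X_t=[A\bar X_t+B(\bar X_t)+\bar F(\bar X_t)]dt+\sqrt{Q_1}\,dW^1_t,\qquad\bar X_0=x.
\end{equation}
All solutions are mild solutions, continuous in $H$.

\begin{theorem}[Strong convergence]\label{strong}
Assume A1 and A2. For all $x,y\in H$, $T>0$ and $p\ge1$, there is $C$ such that
\[
\EE\sup_{t\le T}|X^\e_t-\bar X_t|_{L^\infty}^p\le C\e^{p/2},\qquad\e\in(0,1].
\]
\end{theorem}

\begin{theorem}[Weak convergence]\label{weak}
Assume A1--A3. Let $x,y\in H$, $T>0$, and let $\phi\in C^1(H)$ have a Lipschitz gradient. Suppose that either $x\in H^\theta$ for some $\theta>0$, or $G$ is a $C^{1,1}$ Nemytskii operator. Then
\[
\sup_{t\le T}|\EE\phi(X^\e_t)-\EE\phi(\bar X_t)|\le C\e,\qquad\e\in(0,1].
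\]
If neither alternative is assumed, the left side is at most $C\e(1+|\log\e|)^{1/2}$.
\end{theorem}

\begin{proposition}[Sharpness]\label{sharp}
There is a system satisfying A1--A3, with $x=0$ and $G=0$, whose strong and weak errors are at least $c\sqrt\e$ and $c\e$ for small $\e$. There is also a system satisfying A1 and A2, with $x=0$ and $G=0$, whose weak error for a linear test function is at least $c\sqrt\e$ for small $\e$.
\end{proposition}

\begin{remark}
Theorem \ref{strong} contains the strong convergence theorem of \cite{GS}. Condition A3 follows from the second derivative bounds of \cite{GS} when their exponent $\tau$ is less than $1$, which covers their Nemytskii examples. They also allow $\tau\in[1,2)$ for their smoother noise, and Theorem \ref{weak} does not cover that range. We do not know whether the logarithm in its last assertion is needed.
\end{remark}

\section{The a priori estimates}

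\subsection{The a priori estimates of the fast component}

\begin{lemma}\label{fast}
Let $P$ be a continuous mild solution of $\e\dot P=AP+q+g$ for $t\ge t_0$, where $|q_t|\le L_G|P_t|$ and $g$ is locally integrable in $H$. If $\gamma,\delta\ge0$ and $\gamma+\delta<2$, then
\[
\|P_t\|_\gamma\le Ck_{\gamma+\delta}\Big(\frac{t-t_0}\e\Big)\|P_{t_0}\|_{-\delta}+\frac C\e\int_{t_0}^tk_{\gamma+\delta}\Big(\frac{t-r}\e\Big)\|g_r\|_{-\delta}\,dr,
\]
with constants independent of $T$.
\end{lemma}

\begin{proof}
By scaling, take $\e=1$ and $t_0=0$. Write $P=P^0+Sq$ with $P^0_t=e^{tA}P_0+(Sg)_t$. By \eqref{h1}, $P^0$ satisfies the asserted bound. Gronwall's lemma for $e^{\lambda_1t}|P_t|$ gives
\[
|P_t|\le|P_t^0|+L_G\int_0^te^{-(\lambda_1-L_G)(t-r)}|P^0_r|\,dr,
\]
which proves the case $\gamma=0$. Insert this case into $\|(Sq)_t\|_\gamma\le C\int_0^tk_\gamma(t-r)|P_r|dr$ and use $k_\gamma*k_\delta\le Ce^{-ct}$.
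\end{proof}

For a path $z$, let $Y^z$ solve
\[
\e\,dY^z_t=[AY^z_t+G(z_t,Y^z_t)]dt+\sqrt{\e Q_2}\,dW^2_t,\qquad Y^z_0=y.
\]
After subtracting $N_t=\e^{-1/2}\int_0^te^{(t-s)A/\e}\sqrt{Q_2}\,dW^2_s$, this equation is solved pathwise, simultaneously for all $z$. We may therefore substitute random paths, adapted or not. For $u\in H$, $Y^u$ refers to the constant path $u$. Lemma \ref{fast} gives, for $0\le\gamma<2$,
\begin{equation}\label{Ylip}
\|Y^z_t-Y^{z'}_t\|_\gamma\le C[z-z']_t,\qquad\|Y^z-Y^{z'}\|_{2,\gamma}\le C\|z-z'\|_{2,0}.
\end{equation}

The variable $N_t$ is Gaussian, and $\EE\|N_t\|_{1/4}^2\le C\sum_j\lambda_j^{-3/4}<\infty$. Lemma \ref{fast}, applied to $Y^0-N$ with $g=G(0,N)$, yields
\begin{equation}\label{Ymom}
(\EE|Y^0_t|^p)^{1/p}\le C\sqrt p\quad(t\ge0),\qquad\|Y^0_t\|_{1/4}\le\Lambda\quad(t\ge\e),
\end{equation}
where $C$ is independent of $p\ge1$.

Thus the frozen equation has first moments bounded by $C(1+|u|)$, and by Lemma \ref{fast} its solutions contract exponentially. It follows that $\mu^u$ exists and is unique, and that
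\begin{equation}\label{erg}
|\EE F(u,Y^u_t)-\bar F(u)|\le C(1+|u|)e^{-ct/\e}.
\end{equation}
Letting $t\to\infty$ and using \eqref{Ylip} shows that $\bar F$ is Lipschitz.

Let $\widetilde W$ be a copy of $W^2$, independent of $(W^1,W^2)$. For $\cI\subset\{0,1,\dots\}$, form the noise that has the increments of $\widetilde W$ on the blocks $[i\e,(i+1)\e]$ with $i\in\cI$, and those of $W^2$ elsewhere. Denote the corresponding processes by $N^\cI$ and $Y^{z,\cI}$.

\begin{lemma}\label{resample}
There are variables $\zeta_i\le\Lambda$ with the following property. For every path $z$ and every $\cI\not\ni i$, the difference $P=Y^{z,\cI}-Y^{z,\cI\cup\{i\}}$ vanishes on $[0,i\e]$, and
\[
|P_t|\le\zeta_ie^{-c(t/\e-i)}\quad(t\ge i\e),\qquad\|P_t\|_1\le\zeta_ik_1(t/\e-i-1)\quad(t>(i+1)\e).
\]
\end{lemma}

\begin{proof}
The process $\nu=N^\cI-N^{\cI\cup\{i\}}$ does not depend on $\cI$. It vanishes before block $i$ and evolves by $e^{tA/\e}$ after it. The supremum of $|\nu|$ on the block has all moments, and its law is independent of $i$ and $\e$. Lemma \ref{fast} applies to $P-\nu$ with $|g|\le L_G|\nu|$ and gives the first bound. Applying it to $P$ from time $(i+1)\e$, with $g=0$, gives the second.
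\end{proof}

\subsection{The a priori estimates of the slow component}
Let $E$ be the space of continuous functions on $[0,T]\times[0,1]$ that vanish for $t=0$ and for $\xi\in\{0,1\}$, with the supremum norm. Put $O_t=\int_0^te^{(t-s)A}\sqrt{Q_1}\,dW^1_s$. Variances of linear functionals of $O$ are at most $\|Q_1\|$ times their values for white noise. Kolmogorov's criterion therefore gives $O\in E$ almost surely, and
\begin{equation}\label{Oreg}
\sup_{0<t\le T}\big(\|O_t\|_{1/4}+t^{-1/8}|O_t|\big)\le\Lambda.
\end{equation}
For $o\in E$, define
\[
\rho(o)=1+\inf\{\|\ell\|_{2,0}:\ \|o-S\ell\|_E<1\}.
\]
The map $S:L^2(0,T;H)\to E$ is bounded, and its range is dense because it contains the smooth elements of $E$. So $\rho$ is finite and $\|o\|_E\le C\rho(o)$. Moreover $\rho$ is convex and bounded near $0$, hence continuous.

\begin{lemma}\label{borell}
For all $u>0$, $\PP(\rho(O)>u)\le Ce^{-cu^2}$.
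\end{lemma}

\begin{proof}
We recall Borell's inequality \cite{Bo}. Let $\mu$ be a centered Gaussian measure on a separable Banach space, let $\mathcal K$ be its Cameron--Martin unit ball, and let $\Phi$ be the standard normal distribution function. Then $\mu(U)=\Phi(a)$ implies $\mu(U+u\mathcal K)\ge\Phi(a+u)$.

Take for $\mu$ the law of $O$, and for $U$ the open unit ball of $E$, which has positive measure. Here $\mathcal K=\{S\sqrt{Q_1}\ell:\|\ell\|_{2,0}\le1\}$, so $\rho\le1+\|Q_1\|^{1/2}u$ on $U+u\mathcal K$.
\end{proof}

For $M\ge1$, call a path $a$ \emph{$M$-regular} if
\[
[a]_T\le M,\qquad|a_t|_{L^\infty}\le M^4t^{-1/4},\qquad a=\beta+v\ \text{ with }\ |\beta_t|_{L^\infty}\le1,\ \|v\|_{2,1}\le M.
\]
The $M$-regular paths form a convex set. The next two lemmas are deterministic, and they also hold on subintervals $[0,T']$ with the same constants.

\begin{lemma}\label{apriori}
Let $o\in E$, and let $X\in C([0,T];H)$ satisfy $X=e^{\cdot A}x+o+S(B(X)+f)$, where $|f_t|\le C[X]_t+g_t$ and $g\in L^2(0,T)$. Then $X$ is $M$-regular with $M=C(\rho(o)+\|g\|_{L^2})$.
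\end{lemma}

\begin{proof}
By \eqref{h2}, $|e^{tA}\partial u|_{L^4}\le Ct^{-7/8}|u|_{L^1}$. Hence
\begin{equation}\label{L4}
|X_t|_{L^4}\le C\big(t^{-1/8}|x|+\|o\|_E+[X]_T^2+\|f\|_{2,0}\big).
\end{equation}
In particular $\|B(X)\|_{2,-1}<\infty$, which justifies the energy identity below.

Write $o=\beta+S\ell$ with $\|\beta\|_E<1$ and $\|\ell\|_{2,0}\le\rho(o)$. Then $v=X-\beta$ solves $\dot v=Av+B(v+\beta)+f+\ell$ with $v_0=x$. We have
\[
\la B(v+\beta),v\ra=-\la v\beta+\tfrac12\beta^2,\partial v\ra\le(|v|+1)\|v\|_1,
\]
and therefore $\frac d{dt}|v_t|^2+\|v_t\|_1^2\le C(1+[v]_t^2+g_t^2+|\ell_t|^2)$. Gronwall's lemma bounds $[v]_T+\|v\|_{2,1}$ by $C(\rho(o)+\|g\|_{L^2})$.

Now \eqref{L4} gives $|X_t^2|\le C(\rho(o)+\|g\|_{L^2})^4t^{-1/4}$. The $L^\infty$ bound follows from the mild equation and $|e^{tA}\partial u|_{L^\infty}\le Ct^{-3/4}|u|$.
\end{proof}

The last bound in \eqref{h2} gives local existence and uniqueness by contraction in $C([0,T'];H)$, and Lemma \ref{apriori} excludes blow-up. Taking $f=\bar F(X)$, we obtain a solution $\bar X[o]$ for every $o\in E$, and $\bar X=\bar X[O]$. Taking $f_t=F(X_t,Y^X_t)$ and $g_t=C(1+|Y^0_t|)$, we obtain the solution of \eqref{sys}, with $Y^\e=Y^{X^\e}$.

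By Lemma \ref{borell} and \eqref{Ymom}, both $\bar X$ and $X^\e$ are $M$-regular for an $M$ with Gaussian tails, uniformly in $\e$. In particular,
\begin{equation}\label{expM}
e^{CM^{4/3}}\le\Lambda\quad\text{for every constant }C.
\end{equation}

\begin{lemma}\label{stab}
Let $a$ be $M$-regular, and let the paths $Z,J$ satisfy $Z=J+S(\partial(aZ)+f)$ with $|f_t|\le C[Z]_t$. Then, for $0<r\le T$,
\begin{align*}
[Z]_r+r^{-1/4}|Z_r-J_r|&\le Ce^{CM^{4/3}}[J]_r,\\
\|Z-J\|_E+\|Z-J\|_{2,1}&\le Ce^{CM^{4/3}}[J]_T.
\end{align*}
\end{lemma}

\begin{proof}
Put $w=Z-J$. Since $|a_tZ_t|\le M^4t^{-1/4}[Z]_t$ is square integrable, the energy identity holds:
\[
\tfrac12\tfrac d{dt}|w|^2+\|w\|_1^2=-\la\beta w,\partial w\ra+\tfrac12\la\partial v,w^2\ra-\la aJ,\partial w\ra+\la f,w\ra.
\]
Using $|w^2|\le C|w|^{3/2}\|w\|_1^{1/2}$ and Young's inequality, we get
\[
\tfrac d{dt}|w_t|^2\le C(1+\|v_t\|_1^{4/3})[w]_t^2+CM^8t^{-1/2}[J]_t^2.
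\]
Since $\int_0^T\|v_t\|_1^{4/3}dt\le CM^{4/3}$, Gronwall's lemma bounds $[Z]_r$. The other bounds follow from $w=S(\partial(aZ)+f)$, \eqref{h2} and \eqref{h3}.
\end{proof}

We say that a map $f$ from $E$ to a normed space belongs to $\cC(L,r)$ if
\[
\|f(o)-f(\tilde o)\|\le L\exp\big(C_0(\rho(o)+\rho(\tilde o))^{4/3}\big)[o-\tilde o]_r,\qquad o,\tilde o\in E.
\]
The constant $C_0$ will be enlarged finitely many times. Apply Lemma \ref{stab} with $J=o-\tilde o$ and $a=(\bar X[o]+\bar X[\tilde o])/2$. It shows that $o\mapsto\bar X[o]|_{[0,r]}$ belongs to $\cC(C,r)$ for the norm $[\cdot]_r$. By \eqref{Ylip}, for each fixed realization of $W^2$ and each $\gamma\in[0,2)$,
\begin{equation}\label{coord}
\big\la G(\bar X[\cdot]_r,Y_r^{\bar X[\cdot]}),e_j\big\ra\in\cC(C,r),\qquad\big\la Y_r^{\bar X[\cdot]},e_j\big\ra\in\cC(Cj^{-\gamma},r).
\end{equation}

\section{The proof of strong convergence}

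From now on we write $X=\bar X$ and $Y=Y^{\bar X}$. For a deterministic path $z$, define
\[
\cF_s(z)=\EE F(z_s,Y^z_s),\qquad n_s(z)=F(z_s,Y^z_s)-\cF_s(z).
\]
Random paths are substituted after the expectation has been taken. The error has two sources: the \emph{fluctuation} $n$, and the \emph{bias}
\[
b_s=\cF_s(X)-\bar F(X_s).
\]
Since $X$ is independent of $W^2$, \eqref{erg} gives
\begin{equation}\label{bias}
\big|b_s-\EE[F(X_s,Y_s)-F(X_s,Y_s^{X_s})\mid W^1]\big|\le\Lambda e^{-cs/\e}.
\end{equation}
For fixed $s$, the difference $P_r=Y_r-Y_r^{X_s}$, $r\le s$, satisfies $P_0=0$ and
\begin{equation}\label{lag}
\e\dot P_r=AP_r+\big[G(X_s,Y_r)-G(X_s,Y_r^{X_s})\big]+\Theta_{r,s},
\end{equation}
where $\Theta_{r,s}=G(X_r,Y_r)-G(X_s,Y_r)$.

To estimate $\Theta_{r,s}$, fix $0<r\le s\le\min(2r,T)$ and put
\[
h=s-r,\qquad\kappa=s/r,\qquad W'_t=\kappa^{-1/2}W^1_{\kappa t}.
\]
Let $O'$ be the stochastic convolution built from $W'$ in place of $W^1$. Put $X'=\bar X[O']$ and $Y'=Y^{X'}$. Note that the fast noise is not dilated. The following estimate is proved in the Appendix.

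\begin{proposition}\label{gauss}
Let $f\in\cC(L,r)$ and $g\in\cC(L',T)$ be real valued. Then, for every $p\ge1$,
\begin{gather}
\big(\EE|f(O')-f(O)|^p\big)^{1/p}\le C_pL\sqrt h,\label{G1}\\
\big|\EE\big[g(O)\big(f(O')-f(O)\big)\big]\big|\le CLL'h.\label{G2}
\end{gather}
\end{proposition}

Dilating the noise almost amounts to advancing the solution from time $r$ to time $s$.

\begin{lemma}\label{dil}
We have $|X_s-X'_r-(e^{sA}-e^{rA})x|\le\Lambda hr^{-7/8}$. In particular, $|X_s-X'_r|\le\Lambda h/r$.
\end{lemma}

\begin{proof}
Let $V=S(B(X)+\bar F(X))$. Since $|X_t^2|\le M^5t^{-1/4}$, \eqref{h3} on $[0,s]$ gives $\|\dot V\|_{L^2(0,s;H^{-1})}\le\Lambda s^{1/4}$. Moreover,
\[
\tfrac d{dt}(V_{\kappa t})=AV_{\kappa t}+B(X_{\kappa t})+\bar F(X_{\kappa t})+(\kappa-1)\dot V_{\kappa t}.
\]
Hence $Z_t=X_{\kappa t}-X'_t$ satisfies the hypothesis of Lemma \ref{stab} on $[0,r]$, with $a_t=(X_{\kappa t}+X'_t)/2$ and
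\[
J_t=(e^{\kappa tA}-e^{tA})x+\tilde J_t,\qquad\tilde J_t=O_{\kappa t}-O'_t+(\kappa-1)(S\dot V_{\kappa\cdot})_t.
\]
The noise cancels in $w_t=O_{\kappa t}-\sqrt\kappa\,O'_t$, which solves $\dot w=\kappa Aw+\sqrt\kappa(\kappa-1)AO'$. Thus
\[
O_{\kappa t}-O'_t=(\sqrt\kappa-1)O'_t+\sqrt\kappa(\kappa-1)\int_0^tAe^{\kappa(t-u)A}O'_u\,du.
\]
The integrand has norm at most $C(t-u)^{-7/8}\|O'_u\|_{1/4}$. By \eqref{Oreg} and \eqref{h3}, $[\tilde J]_r\le\Lambda(\kappa-1)r^{1/8}$.

Also $|(e^{\kappa tA}-e^{tA})x|\le(\kappa-1)t|Ae^{tA}x|\le(\kappa-1)|x|$, so $[J]_r\le\Lambda(\kappa-1)$. Lemma \ref{stab} and \eqref{expM} give $|Z_r-J_r|\le\Lambda(\kappa-1)r^{1/4}$. Since $\kappa-1=h/r$, both assertions follow.
\end{proof}

We split $\Theta_{r,s}=\Theta^1+\Theta^2+\Theta^3$, where
\begin{equation}\label{split}
\begin{aligned}
\Theta^1&=G(X_r,Y_r)-G(X'_r,Y'_r),\\
\Theta^2&=G(X'_r,Y'_r)-G(X_s,Y'_r),\\
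\Theta^3&=G(X_s,Y'_r)-G(X_s,Y_r).
\end{aligned}
\end{equation}

\begin{lemma}\label{biasS}
For $0<s\le T$, $|b_s|\le\Lambda\sqrt{\e/s}$.
\end{lemma}

\begin{proof}
Let $s/2\le r\le s$. Conditionally on $W^2$, apply \eqref{G1} to the functionals in \eqref{coord}, with $\gamma=7/4$. The series $\sum_jj^{-2}$ and $\sum_jj^{2-7/2}$ converge, so Minkowski's inequality gives
\begin{equation}\label{YY}
\|\Theta^1\|_{-1}+\|Y'_r-Y_r\|_1\le\Lambda\sqrt h.
\end{equation}
Consequently $|\Theta^3|\le\Lambda\sqrt h$, while $|\Theta^2|\le\Lambda h/r$ by Lemma \ref{dil}. Therefore
\[
\|\Theta_{r,s}\|_{-1}\le\Lambda\sqrt{(s-r)/s}.
\]
This also holds for $r<s/2$, since $|\Theta_{r,s}|\le C[X]_T$. Lemma \ref{fast}, applied to \eqref{lag} with $\gamma=0$ and $\delta=1$, gives
\[
|P_s|\le\frac C\e\int_0^sk_1\Big(\frac{s-r}\e\Big)\|\Theta_{r,s}\|_{-1}\,dr\le\Lambda\sqrt{\e/s}.
\]
We conclude by \eqref{bias}.
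\end{proof}

\begin{lemma}\label{fluct}
For $0\le\gamma<1$ and every deterministic path $z$,
\[
\sup_{t\le T}\|(Sn(z))_t\|_\gamma\le\Lambda\sqrt\e,
\]
with moment bounds independent of $z$.
\end{lemma}

\begin{proof}
Let $\mathscr G_i$ be generated by $W^2$ up to time $i\e$. Then $n_s(z)$ is the sum of the martingale differences
\[
d_{i,s}=\EE\big[F(z_s,Y^z_s)-F(z_s,Y_s^{z,\{i\}})\mid\mathscr G_{i+1}\big].
\]
Let $\Xi_s$ be deterministic operators on $H$, and let $p\ge2$. Burkholder's inequality in $H$, Lemma \ref{resample} and the Cauchy--Schwarz inequality give
\begin{align*}
\Big(\EE\Big|\int_0^T\Xi_sn_s(z)\,ds\Big|^p\Big)^{2/p}
&\le C\sum_{i\e<T}\Big(\int_{i\e}^T\|\Xi_s\|e^{-c(s/\e-i)}ds\Big)^2\\
&\le C\e\int_0^T\|\Xi_s\|^2ds.
\end{align*}
Choose $\Xi_s=(-A)^{\gamma/2}(1_{s<t}e^{(t-s)A}-1_{s<t'}e^{(t'-s)A})$. By \eqref{h1}, the last integral is at most
\[
C\int_0^\infty u^{-\gamma}\min(1,|t-t'|/u)^2du=C|t-t'|^{1-\gamma}.
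\]
Kolmogorov's criterion, with $p$ large, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
The error $Z=X^\e-X$ satisfies the hypothesis of Lemma \ref{stab} with
\[
a=\tfrac12(X^\e+X),\qquad f=F(X^\e,Y^\e)-F(X,Y),\qquad J=Sn(X)+Sb.
\]
Indeed, $|f_t|\le C[Z]_t$ by \eqref{Ylip}. Fix $\gamma\in(1/2,1)$, so that $H^\gamma\subset L^\infty$. Lemma \ref{fluct} applies to $Sn(X)$ conditionally on $W^1$. For the other term, \eqref{h1}, \eqref{h2}, Young's inequality and Lemma \ref{biasS} give
\[
\|Sb\|_E+\|Sb\|_{2,\gamma}\le C\Big(\int_0^T|b_s|^{3/2}ds\Big)^{2/3}\le\Lambda\sqrt\e.
\]
By Lemma \ref{stab} and \eqref{expM},
\begin{equation}\label{Zbound}
\|Z\|_E+\|Z\|_{2,\gamma}\le\Lambda\sqrt\e.
\end{equation}
This proves the theorem.
\end{proof}

\section{The proof of weak convergence}

In this section A3 holds, $t\in(0,T]$ is fixed, and $Z=X^\e-X$.

\subsection{Idea of the proof}
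By \eqref{Zbound}, terms that are quadratic in $Z$ are already of order $\e$. We linearize around $X$, keeping the memory contained in $\cF$. Up to $O(\e)$, the weak error then equals
\[
\int_0^t\EE\la\psi_s,n_s(X^\e)+b_s\ra\,ds,
\]
where $\psi$ depends only on $W^1$. We estimate the fluctuation by resampling the fast noise, and the bias by \eqref{G2}.

\subsection{The regularity of the linearized equation}
Integrating A3 along a segment gives, for $K\in\{F,G\}$,
\begin{gather}
|K(w+l)-K(w)-DK(w)l|\le C|l|\,\|l\|_\tau,\label{tay}\\
|K(w+l)-K(w)-K(w'+l)+K(w')|\le C|w-w'|\,\|l\|_\tau.\label{four}
\end{gather}
Also $\|D_yG\|\le L_G$, and $DK$ is bounded and strongly continuous.

For deterministic paths $z,g$, put $(\cL^zg)_s=\EE[DF(z_s,Y^z_s)(g_s,\eta_s)]$, where
\[
\e\dot\eta=A\eta+DG(z,Y^z)(g,\eta),\qquad\eta_0=0.
\]
We claim that
\begin{gather}
|(\cL^zg)_s|\le C[g]_s,\qquad\|(\cL^z-\cL^{\tilde z})g\|_{2,0}\le C[z-\tilde z]_T\|g\|_{2,\tau},\label{L1}\\
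\|\cF(z+g)-\cF(z)-\cL^zg\|_{2,0}\le C[g]_T\|g\|_{2,\tau}.\label{L2}
\end{gather}
Indeed, Lemma \ref{fast} gives $|\eta_s|\le C[g]_s$ and $\|\eta\|_{2,\tau}\le C\|g\|_{2,0}$. If $\tilde\eta$ corresponds to $\tilde z$, the same lemma applies to $\eta-\tilde\eta$. By A3 and \eqref{Ylip}, its forcing is bounded by $C[z-\tilde z]_T(\|g_s\|_\tau+\|\eta_s\|_\tau)$. Together with A3 for $F$, this gives \eqref{L1}.

For \eqref{L2}, apply the lemma to $Y^{z+g}-Y^z-\eta$. By \eqref{tay}, its forcing is bounded by $C[g]_T(\|g_s\|_\tau+\|Y^{z+g}_s-Y^z_s\|_\tau)$. Then use \eqref{Ylip}, and \eqref{tay} for $F$.

Now let $o\in E$ and $z=\bar X[o]$. The operator $\mathcal VU=S(\partial(zU)+\cL^zU)$ on paths satisfies
\[
[\mathcal VU]_s\le C\rho(o)\int_0^s(s-u)^{-3/4}[U]_u\,du.
\]
Hence $\cR=(I-\mathcal V)^{-1}=\sum_{m\ge0}\mathcal V^m$ exists. By Lemma \ref{stab},
\begin{equation}\label{Rb}
[\cR J]_T+\|\cR J-J\|_{2,1}\le Ce^{C\rho(o)^{4/3}}[J]_T.
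\end{equation}
For $e\in H$, let $J^{s,e}_u=1_{u\ge s}e^{(u-s)A}e$. Define $\psi_s=\psi_s[o]\in H$ by
\[
\la\psi_s,e\ra=\la D\phi(z_t),(\cR J^{s,e})_t\ra.
\]
Fubini's theorem, applied to each term of the series for $\cR$, shows that for every path $f$,
\begin{equation}\label{duh}
\la D\phi(z_t),(\cR Sf)_t\ra=\int_0^t\la\psi_s,f_s\ra\,ds.
\end{equation}

\begin{lemma}\label{psi}
We have $|\psi_s[o]|\le Ce^{C\rho(o)^{4/3}}$ and $\psi_s[\cdot]\in\cC(C,T)$.
\end{lemma}

\begin{proof}
Let $U=\cR J^{s,e}$. Since $\|J^{s,e}\|_{2,1}\le|e|$, \eqref{Rb} gives $[U]_T+\|U\|_{2,1}\le Ce^{C\rho(o)^{4/3}}|e|$. This proves the first assertion. Marking by tildes the objects associated with $\tilde o$, we have
\[
U-\tilde U=\tilde\cR S\big(\partial((z-\tilde z)U)+(\cL^z-\cL^{\tilde z})U\big).
\]
By \eqref{L1} and $H^1\subset L^\infty$, the argument of $S$ has $\|\cdot\|_{2,-1}$ norm at most $C[z-\tilde z]_T\|U\|_{2,1}$. The second assertion follows from \eqref{h3}, \eqref{Rb}, the Lipschitz property of $D\phi$ and $\bar X[\cdot]\in\cC(C,T)$.
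\end{proof}

\subsection{The estimates of the fluctuation and the bias}
Below, $\psi_s$ means $\psi_s[O]$. The exchange of blocks in the next proof is the device behind the covariance identity of Chatterjee \cite{Ch}.

\begin{lemma}\label{fluctW}
For $s\le T$, $|\EE[n_s(X^\e)\mid W^1]|\le\Lambda\e$.
\end{lemma}

\begin{proof}
Put $z=X^\e$ and $\cI_i=\{0,\dots,i-1\}$, and define
\[
\Gamma_i(z)=F(z_s,Y_s^{z,\cI_i})-F(z_s,Y_s^{z,\cI_{i+1}}).
\]
Since $\widetilde W$ is independent of $(z,W^1)$, telescoping gives
\[
\EE[n_s(z)\mid W^1]=\sum_{i\e<s}\EE[\Gamma_i(z)\mid W^1].
\]
Fix $i$, and exchange the increments of $W^2$ and $\widetilde W$ on block $i$. This preserves the joint law of the noises, and interchanges the noises indexed by $\cI_i$ and $\cI_{i+1}$. It turns $z$ into the slow component $\tilde z$ driven by the noise indexed by $\{i\}$. Hence
\begin{equation}\label{swap}
\EE[\Gamma_i(z)\mid W^1]=\tfrac12\EE[\Gamma_i(z)-\Gamma_i(\tilde z)\mid W^1].
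\end{equation}

Apply Lemma \ref{stab} to $z-\tilde z$, with $J=S(F(\tilde z,Y^{\tilde z})-F(\tilde z,Y^{\tilde z,\{i\}}))$. Lemma \ref{resample} gives $[J]_T\le C\zeta_i\e$, so
\[
d:=[z-\tilde z]_T\le\Lambda\e.
\]

Let $\Pi=Y^{z,\cI_i}-Y^{z,\cI_{i+1}}$, and define $\tilde\Pi$ in the same way with $\tilde z$. By \eqref{Ylip}, both $[\Pi-\tilde\Pi]_T$ and $|\Gamma_i(z)-\Gamma_i(\tilde z)|$ are at most $Cd$. For $u>(i+1)\e$, use \eqref{four} with $l=(0,\Pi_u)$. It shows that $\Pi-\tilde\Pi$ satisfies the equation of Lemma \ref{fast}, with
\[
|g_u|\le Cd\|\Pi_u\|_\tau\le Cd\zeta_ik_1(u/\e-i-1).
\]
Thus $|\Pi_u-\tilde\Pi_u|\le Cd(1+\zeta_i)e^{-c(u/\e-i)}$. For $s\ge(i+2)\e$, \eqref{four} for $F$ now gives
\[
|\Gamma_i(z)-\Gamma_i(\tilde z)|\le Cd\|\Pi_s\|_\tau+C|\Pi_s-\tilde\Pi_s|\le\Lambda\e e^{-c(s/\e-i)}.
\]
For $i\e<s<(i+2)\e$, the same final bound follows from the bound $Cd$. Sum \eqref{swap} over $i$.
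\end{proof}

\begin{lemma}\label{biasW}
For $2\e\le s\le t$,
\[
|\EE\la\psi_s,b_s\ra|\le C\e\big(s^{-7/8}+m(s/2)\big)+Ce^{-cs/\e},
\]
where $m(r)=\|e^{rA}x\|_2$. If $G$ is a $C^{1,1}$ Nemytskii operator, the bound also holds with $m(r)=\|e^{rA}x\|_{1/4}\|e^{rA}x\|_{7/4}$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (Representation of the bias).} With $P$ as in \eqref{lag}, put
\[
\mathsf M_r=\int_0^1D_yG(X_s,Y_r^{X_s}+uP_r)\,du,\qquad\mathsf N=\int_0^1D_yF(X_s,Y_s^{X_s}+uP_s)\,du.
\]
Then $\e\dot P_r=(A+\mathsf M_r)P_r+\Theta_{r,s}$ and $F(X_s,Y_s)-F(X_s,Y_s^{X_s})=\mathsf NP_s$. Let $\mathsf U(u,r)$, $r\le u\le s$, be the evolution family of $\e^{-1}(A+\mathsf M_u)$, and put $\Psi_r=\mathsf U(s,r)^*\mathsf N^*\psi_s$. Since $\psi_s$ depends only on $W^1$, \eqref{bias} gives
\begin{equation}\label{rep}
\Big|\EE\la\psi_s,b_s\ra-\frac1\e\int_0^s\EE\la\Psi_r,\Theta_{r,s}\ra\,dr\Big|\le Ce^{-cs/\e}.
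\end{equation}

\textbf{Step 2 (Regularity of $\Psi_r$).} Choose $\delta\in(1,2-\tau)$ and write $k=k_{\delta+\tau}((s-r)/\e)$. Fix $W^2$, and regard all objects as functions of $o\in E$. Since $\|\mathsf M_u\|\le L_G$, Lemma \ref{fast} gives
\[
\|\mathsf U(u,r)e\|_\tau\le Ck_{\delta+\tau}((u-r)/\e)\|e\|_{-\delta}.
\]
Let $d=[\bar X[o]-\bar X[\tilde o]]_T$. By A3 and \eqref{Ylip}, the operators $\mathsf M_u-\tilde{\mathsf M}_u$ and $\mathsf N-\tilde{\mathsf N}$ have norm at most $Cd$ from $H^\tau$ to $H$.

Apply Lemma \ref{fast} to $(\mathsf U-\tilde{\mathsf U})(\cdot,r)e$, whose forcing is $(\mathsf M-\tilde{\mathsf M})\mathsf U(\cdot,r)e$. We obtain $|(\mathsf U-\tilde{\mathsf U})(s,r)e|\le Cdk\|e\|_{-\delta}$. By duality and Lemma \ref{psi},
\[
\|\Psi_r\|_\delta\le Cke^{C\rho(o)^{4/3}},\qquad\Psi_r\in\cC(Ck,T)\ \text{ as a map into }H^\delta.
\]
Using A3 once more, we conclude that
\begin{equation}\label{Psic}
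\la\Psi_r,e_j\ra\in\cC(Ckj^{-\delta},T),\qquad\la\Psi_r,D_yG(X_s,Y_r)e_j\ra\in\cC(Ckj^\tau,T).
\end{equation}

\textbf{Step 3 (The three terms).} The part $r<s/2$ of the integral in \eqref{rep} contributes at most $Ce^{-cs/\e}$. For $r\ge s/2$ we use \eqref{split}, and apply \eqref{G2} conditionally on $W^2$.

For $\Theta^1$, expand in the basis. By \eqref{coord} and \eqref{Psic},
\[
|\EE\la\Psi_r,\Theta^1\ra|\le Ckh\sum_jj^{-\delta}\le Ckh.
\]

For $\Theta^3$, \eqref{tay} and \eqref{YY} give $|\Theta^3-D_yG(X_s,Y_r)(Y'_r-Y_r)|\le\Lambda h$. Expand $Y'_r-Y_r$ in the basis, and use \eqref{Psic} and \eqref{coord} with $\gamma=\delta+\tau$. This gives
\[
|\EE\la\Psi_r,\Theta^3\ra|\le Ckh+Ckh\sum_jj^\tau j^{-\delta-\tau}\le Ckh.
\]

For $\Theta^2$, we claim that
\begin{equation}\label{Th2}
|\EE\la\Psi_r,\Theta^2\ra|\le Ckh\big(r^{-7/8}+m(r)\big).
\end{equation}
For the first choice of $m$, this follows directly from Lemma \ref{dil} and \eqref{h1}.

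Suppose now that $G$ is the Nemytskii operator of $\mathfrak g$, and put $w=(e^{sA}-e^{rA})x$. Lemma \ref{dil} gives
\[
|\Theta^2+\chi w|\le\Lambda hr^{-7/8},\qquad\chi=\int_0^1\partial_1\mathfrak g(X_s-uw,Y'_r)\,du.
\]
The space $H^{1/4}$ coincides with $W^{1/4,2}(0,1)$. Composition with a Lipschitz function has linear growth on this space, and elements of $H^1$ are multipliers on it. By \eqref{h1}, \eqref{h2} and \eqref{Oreg}, $\|X_s-e^{sA}x\|_{1/4}\le\Lambda$. Since $r\ge\e$, \eqref{Ylip} and \eqref{Ymom} give $\|Y'_r\|_{1/4}\le\Lambda$. Therefore
\[
|\la\Psi_r\chi,w\ra|\le C\|\Psi_r\|_1\|\chi\|_{1/4}\|w\|_{-1/4}\le\Lambda kh\big(1+\|e^{rA}x\|_{1/4}\big)\|e^{rA}x\|_{7/4}.
\]
As $\|e^{rA}x\|_{7/4}\le Cr^{-7/8}$, this proves \eqref{Th2} for the second choice of $m$.

Both choices of $m$ are nonincreasing, and $\e^{-1}\int_0^sk_{\delta+\tau}(h/\e)h\,dh\le C\e$. Inserting the three estimates into \eqref{rep} completes the proof.
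\end{proof}

\subsection{The proof of Theorem \ref{weak}}
Subtracting the equations for $X^\e$ and $X$ gives
\[
Z=\cR S\big(n(X^\e)+b+\mathcal E\big),\qquad\mathcal E=B(Z)+\cF(X+Z)-\cF(X)-\cL^XZ.
\]
By \eqref{L2}, $H^\tau\subset L^\infty$ and \eqref{Zbound},
\[
\|\mathcal E\|_{2,-1}\le C[Z]_T\|Z\|_{2,\tau}\le\Lambda\e.
\]
Hence $[\cR S\mathcal E]_T\le\Lambda\e$, by \eqref{h3} and \eqref{Rb}. Also $|\phi(X^\e_t)-\phi(X_t)-\la D\phi(X_t),Z_t\ra|\le\Lambda\e$. Formula \eqref{duh} now yields
\[
|\EE\phi(X^\e_t)-\EE\phi(X_t)|\le C\e+\int_0^t|\EE\la\psi_s,n_s(X^\e)\ra|\,ds+\int_0^t|\EE\la\psi_s,b_s\ra|\,ds.
\]
The first integral is at most $C\e$ by Lemma \ref{fluctW}. In the second, the range $s\le2\e$ contributes at most $C\e$ by Lemma \ref{biasS}. Lemma \ref{biasW} then gives
\[
\sup_{t\le T}|\EE\phi(X^\e_t)-\EE\phi(X_t)|\le C\e\Big(1+\int_\e^\infty m(r)\,dr\Big).
\]

It remains to bound the last integral. If $x\in H^\theta$, where we may assume $\theta\le1$, then $\|e^{rA}x\|_2\le Ck_{2-\theta}(r)$ is integrable. In the Nemytskii case, the integral is bounded by \eqref{h4}. In general, the part over $[1,\infty)$ is bounded, and
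\[
\int_\e^1\|e^{rA}x\|_2\,dr\le|\log\e|^{1/2}\Big(\int_0^\infty r\|e^{rA}x\|_2^2\,dr\Big)^{1/2}\le C|\log\e|^{1/2}.
\]
This proves all the assertions. \qed

\section{Appendix}

\subsection{The proof of Proposition \ref{gauss}}
Let $\mathfrak H=L^2(0,\infty;H)$, and write $W^1(\ell)=\int_0^\infty\la\ell_u,dW^1_u\ra$. Then $W'(\ell)=W^1(R\ell)$, where $(R\ell)_u=\kappa^{-1/2}\ell_{u/\kappa}$ defines a unitary operator on $\mathfrak H$. For $e\in H$, put
\[
\chi_{t,e}(u)=1_{u<t}\sqrt{Q_1}\,e^{(t-u)A}e,\qquad\text{so that}\qquad[S\sqrt{Q_1}\ell]_r=\sup_{t\le r,\,|e|\le1}|\la\chi_{t,e},\ell\ra_{\mathfrak H}|.
\]

\textbf{Step 1 (Covariance).} We claim that
\begin{equation}\label{cov}
|\la\chi_{t,e},(R-I)\chi_{t',e'}\ra_{\mathfrak H}|\le Ch,\qquad t\le T,\quad t'\le r,\quad|e|,|e'|\le1.
\end{equation}
We have
\[
\la\chi_{t,e},R\chi_{t',e'}\ra_{\mathfrak H}=\kappa^{-1/2}\int_0^{t\wedge\kappa t'}\big\la Q_1e^{(t-u)A}e,\,e^{(t'-u/\kappa)A}e'\big\ra\,du.
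\]
Replacing the prefactor by $1$ and the upper limit by $t\wedge t'$ costs at most $C(\kappa-1)t'\le Ch$. For $u\le t\wedge t'$ we have $0\le u-u/\kappa\le h$. By A2 and \eqref{h1}, replacing $u/\kappa$ by $u$ then costs at most
\[
Ch\int_0^{t\wedge t'}\|e^{(t-u)A}e\|_\sigma\|e^{(t'-u)A}e'\|_{2-\sigma}\,du\le Ch\int_0^\infty\|e^{vA}e\|_\sigma\|e^{vA}e'\|_{2-\sigma}\,dv.
\]
Now \eqref{h4} proves \eqref{cov}.

\textbf{Step 2 (Malliavin derivatives).} Let $\mathbf D$ be the Malliavin derivative with respect to $W^1$. We show that $f(O)\in\mathbb D^{1,q}$ for all $q<\infty$, and that almost surely
\begin{equation}\label{mall}
|\la\mathbf Df(O),\ell\ra_{\mathfrak H}|\le Le^{C\rho(O)^{4/3}}[S\sqrt{Q_1}\ell]_r\qquad\text{for all }\ell\in\mathfrak H.
\end{equation}
The same argument applies to $g$, with $(L',T)$ in place of $(L,r)$.

Let $(\ell_i)$ be an orthonormal basis of $\mathfrak H$, and put
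\[
O^m=\sum_{i\le m}W^1(\ell_i)\,S\sqrt{Q_1}\ell_i=\EE[O\mid W^1(\ell_1),\dots,W^1(\ell_m)].
\]
By martingale convergence, $O^m\to O$ in $E$ almost surely. Since $\rho$ is convex, Jensen's inequality and Lemma \ref{borell} bound every moment of $e^{C\rho(O^m)^{4/3}}$, uniformly in $m$. By continuity of $\rho$, these variables converge in every $L^q$, and $f(O^m)\to f(O)$ in every $L^q$.

The variable $f(O^m)$ is a locally Lipschitz function of $m$ Gaussian variables. By the definition of $\cC(L,r)$, its gradient satisfies \eqref{mall} with $O^m$ in place of $O$, for $\ell\in\mathrm{span}(\ell_1,\dots,\ell_m)$. Thus $f(O^m)$ is bounded in $\mathbb D^{1,q}$.

For $q>1$, the $L^q$ limit of a bounded sequence in $\mathbb D^{1,q}$ belongs to $\mathbb D^{1,q}$, and the derivatives converge weakly \cite[Section 1.5]{N}. So \eqref{mall} passes to the limit for each finite rational combination $\ell$ of the $\ell_i$, and then holds for all $\ell$ by density.

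\textbf{Step 3 (Interpolation).} Write $f(O)=\mathbf f(W^1)$ and $g(O)=\mathbf g(W^1)$. Let $\widehat W$ be an independent copy of $W^1$. For $\vartheta\in[0,1]$, put
\[
U_\vartheta=\sqrt\vartheta\,W^1+\sqrt{1-\vartheta}\,\widehat W,\qquad U'_\vartheta=\sqrt\vartheta\,W'+\sqrt{1-\vartheta}\,\widehat W.
\]
Each of these is a cylindrical Wiener process, and their cross-covariance is $I+\vartheta(R-I)$. For a polynomial $\Phi$ on $\RR^2$, set $\varphi(\vartheta)=\EE\Phi(\mathbf g(U_\vartheta),\mathbf f(U'_\vartheta))$. Then
\begin{equation}\label{interp}
\varphi(\vartheta)-\varphi(0)=\int_0^\vartheta\EE\big[\partial_1\partial_2\Phi(\mathbf g(U_u),\mathbf f(U'_u))\,\Upsilon_u\big]du,
\end{equation}
where $\Upsilon_u=\la\mathbf{Dg}(U_u),(R-I)\mathbf{Df}(U'_u)\ra_{\mathfrak H}$.

For smooth cylindrical $\mathbf f,\mathbf g$, this is the finite-dimensional formula
\[
\tfrac d{d\vartheta}\EE\Psi(\Xi_\vartheta)=\tfrac12\sum_{i,j}\dot\Sigma_{ij}(\vartheta)\,\EE\partial_i\partial_j\Psi(\Xi_\vartheta)
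\]
for a centered Gaussian vector $\Xi_\vartheta$ with covariance $\Sigma(\vartheta)$. Here only the off-diagonal blocks of $\Sigma$ vary. The general case follows by density in $\mathbb D^{1,q}$, with $q$ large.

Apply \eqref{mall} first for $g$ and then for $f$, and use \eqref{cov}:
\begin{align*}
|\Upsilon_u|&\le\Lambda L'\sup_{t\le T,\,|e|\le1}\big|\la(R-I)^*\chi_{t,e},\mathbf{Df}(U'_u)\ra_{\mathfrak H}\big|\\
&\le\Lambda LL'\sup_{t\le T,\,|e|\le1}\ \sup_{t'\le r,\,|e'|\le1}\big|\la\chi_{t,e},(R-I)\chi_{t',e'}\ra_{\mathfrak H}\big|\le\Lambda LL'h.
\end{align*}

The choice $\Phi(a,b)=ab$ in \eqref{interp} gives \eqref{G2}. For \eqref{G1}, take $g=f$ and $\Phi(a,b)=(a-b)^p$ with $p$ even. Then $\varphi(0)=0$, and H\"older's inequality gives $\sup\varphi\le C_pL^2h(\sup\varphi)^{1-2/p}$. Since $\sup\varphi$ is finite, \eqref{G1} follows. \qed

\subsection{The proof of Proposition \ref{sharp}}
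Take $x=y=0$, $Q_1=0$, $Q_2=I$, $G=0$ and
\[
F(u,v)=\la v,e_1\ra e_1+\iota\,|\la u,e_1\ra|e_2,\qquad\iota\in\{0,1\}.
\]
Conditions A1 and A2 hold, and A3 holds when $\iota=0$. Since $\bar F(0)=0$, we have $\bar X=0$.

The process $\la Y^\e,e_1\ra$ is centered Gaussian, with covariance
\[
\frac1{2\lambda_1}\big(e^{-\lambda_1|s-r|/\e}-e^{-\lambda_1(s+r)/\e}\big).
\]
Hence $I_t=\int_0^te^{-\lambda_1(t-s)}\la Y^\e_s,e_1\ra ds$ is centered Gaussian, and for $t>0$,
\[
\lim_{\e\to0}\e^{-1}\EE I_t^2=\lambda_1^{-2}\int_0^te^{-2\lambda_1u}du>0.
\]
Since $|\la B(u),e_j\ra|\le Cj|u|^2$, Theorem \ref{strong} gives $|\la X^\e_t,e_1\ra-I_t|\le\Lambda\e$. For small $\e$, it follows that
\[
\EE|X^\e_T|\ge c\sqrt\e,\qquad\EE\big[1-\cos\la X^\e_T,e_1\ra\big]\ge c\e.
\]
Taking $\iota=0$ proves the first assertion. For $\iota=1$, the equation for the second mode and Fatou's lemma give
\[
\EE\la X^\e_T,e_2\ra=\int_0^Te^{-\lambda_2(T-s)}\EE|I_s|\,ds+O(\e)\ge c\sqrt\e
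\]
for small $\e$, which proves the second. \qed

\end{document}
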